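# The Sperner Bound on the Boolean Rank of Polygons Is Almost Always Tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boolean rank of a nonnegative matrix is the least number of positive submatrices that cover its positive entries. Its value for the slack matrix of an $n$-gon has been studied since 1986. We show that, for all $n$ outside a set of density zero, it is the least $k$ with $\binom{k}{\lfloor k/2\rfloor}\ge 2n$. For the remaining large $n$ we determine it to within one. The same formula holds for the clique covering numbers of the complements of paths and cycles.

## 1. Introduction

A *rectangle* of a nonnegative matrix is a submatrix with no zero entry. The *Boolean rank* $\operatorname{rank}_B$, or rectangle covering number, is the least number of rectangles that cover all positive entries. It is the basic combinatorial lower bound on nonnegative rank, and hence on the extension complexity of polytopes [17].

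The slack matrices of all convex $n$-gons have the same support. This is the $n\times n$ zero-one matrix $M_n$ whose entry $(i,j)$ vanishes exactly when $j\in\{i,i+1\}$ modulo $n$. The study of $\operatorname{rank}_B(M_n)$ goes back to Barefoot, Hefner, Jones and Pullman [3]. Goucha, Gouveia and Silva [11] described the state of the problem as follows:

> "there are no reasons to believe that the boolean rank of an $n$-gon is not asymptotically $\log_2(n)$, exactly as its trivial lower bound. There are, however, no effective tools to upper bound the boolean rank"

We find the exact value of $\operatorname{rank}_B(M_n)$ for almost all $n$.

### Discussion

Write $b_k=\binom{k}{\lfloor k/2\rfloor}$. De Caen, Gregory and Pullman [5] deduced from Sperner's theorem that the complement of the $n\times n$ identity matrix has Boolean rank $\min\{k:b_k\ge n\}$. Vandaele, Gillis and Glineur [16] refined this argument for polygons and proved
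$$\operatorname{rank}_B(M_n)\ \ge\ \lambda(n):=\min\Big\{k\ge2:\ n\le \tfrac{\lceil k/2\rceil}{k-1}\,b_k\Big\}. \tag{1}$$
Small cases have been computed in [3, 11], and covering bounds for small polygons are the subject of the recent papers [2, 7, 18]. The general upper bound $2\lceil\log_2 n\rceil$ follows from extended formulations of regular polygons [10].

A closely related problem concerns $\operatorname{cc}(G)$, the least number of cliques that cover the edges of a graph $G$. De Caen, Gregory and Pullman [6] conjectured in 1985 that this number is asymptotic to $\log_2n$ for the complements $\overline{P_n}$ and $\overline{C_n}$ of the $n$-vertex path and cycle. Upper bounds carry over to polygons, since $\operatorname{rank}_B(M_n)\le\operatorname{cc}(\overline{C_{2n}})$. Kohayakawa [12] obtained $1.459\log_2 n$ for large $n$. The best bound we know of is $\log_2n+\frac52\log_2\log_2n+O(1)$, from a preprint of Ning [14], which we quote from memory and do not use. It gives the leading term, but it exceeds $\lambda(n)=\log_2n+\frac12\log_2\log_2n+O(1)$ by an unbounded amount.

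To close this gap we construct a *crown*, that is, an induced cycle of inclusions, with $(1-o(1))b_k$ members among the subsets of a $k$-element set. The largest crown is therefore asymptotically as large as the largest antichain. Losing any constant factor here would leave the Boolean rank undetermined for a positive proportion of all $n$.

The construction has two ingredients. The first is a partition of a Boolean lattice into few zigzag paths, with no set left over. It is modelled on the inductive symmetric chain decomposition of de Bruijn, Tengbergen and Kruyswijk [4]. The second is a way of joining parallel copies of a path along a Gray code, using different turning points for nearby copies. This idea comes from constructions of snakes in the hypercube [9, 1], which lose a constant factor. We avoid that loss by ordering the paths and making them incomparable through set sizes alone.

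## 2. Preliminaries

For disjoint ground sets $X$ and $Y$, we write a subset of $X\cup Y$ as a pair $(F,w)$ of its *$X$-part* and its *$Y$-part*. Two sets are *comparable* if one contains the other. A sequence of families of sets is *ordered* if no member of a later family is a subset of a member of an earlier one. In particular, the families in an ordered sequence are disjoint.

### 2.1. Fences and Crowns

A *fence* on $X$ is a nonempty sequence of distinct subsets of $X$ in which two members are comparable exactly when they are consecutive. A *crown* is a cyclic sequence of at least six distinct sets with the same property. Inclusions alternate in direction along a fence or crown. So, except in a one-member fence, each member is either *low* (contained in its neighbours) or *high* (containing them).

**Lemma 2.1.** *Let $n\ge3$. Then $\operatorname{rank}_B(M_n)\le k$ if and only if there are subsets $S_j,T_i$ of a $k$-element set, indexed modulo $n$, such that*
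$$S_j\subseteq T_i\iff j\in\{i,i+1\}. \tag{2}$$
*Whenever (2) holds, $S_1,T_1,\dots,S_n,T_n$ is a crown.*

*Proof.* Given $k$ submatrices, let $S_j$ be the set of those that use column $j$, and $T_i$ the set of those that do not use row $i$. Every choice of sets arises in this way. Entry $(i,j)$ is uncovered exactly when $S_j\subseteq T_i$, which proves the equivalence.

Assume (2). If $S_j\subseteq S_h$, then $S_j\subseteq T_{h-1}\cap T_h$, so $j=h$. Likewise $T_i\subseteq T_h$ forces $i=h$. Finally, $T_i\subseteq S_j$ is impossible, as $S_j$ would contain both $S_i$ and $S_{i+1}$. ∎

Clique coverings have a similar description [8]. We have $\operatorname{cc}(\overline G)\le k$ if and only if the vertices of $G$ can be assigned subsets of a $k$-element set so that distinct vertices receive disjoint sets exactly when they are adjacent in $G$. We call such an assignment a *representation* of $G$.

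The next lemma is a variant of (1). As in [16], the proof uses Lubell's chain-counting method [13].

**Lemma 2.2.** *Let $\mathcal A$ be a family of at least four subsets of a $k$-element set, each comparable with at most two others. Then $|\mathcal A|\le\frac{k+1}{k-1}\,b_k$.*

*Proof.* Choose a uniformly random maximal chain. It contains $A$ with probability $p(A)=1/\binom{k}{|A|}$. Put $P=\sum_{A\in\mathcal A}p(A)$. For members $A\subsetneq B$, the chain contains both with probability
$$p(A,B)=p(B)\Big/\binom{|B|}{|A|}=p(A)\Big/\binom{k-|A|}{|B|-|A|}.$$
Neither the empty set nor the ground set is a member. Hence these binomial coefficients are at least $|B|$ and $k-|A|$ respectively, and $(k+1)\,p(A,B)\le p(A)+p(B)$.

The number of members on a chain exceeds the number of pairs of members on it by at most one. Taking expectations gives $P\le1+2P/(k+1)$. Thus $|\mathcal A|/b_k\le P\le\frac{k+1}{k-1}$. ∎

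### 2.2. Tours

A *tour* is a sequence $w_1,\dots,w_R$ of distinct sets of equal size with $|w_{i+1}\setminus w_i|\le3$ for all $i<R$. The *Johnson graph* has the $\ell$-subsets of a set as vertices, two being adjacent if they differ by one exchange. It is connected.

Sekanina [15] proved that the vertices of any finite connected graph can be listed, each once, so that consecutive vertices are at distance at most three. This gives:

**Lemma 2.3.** *Every family that induces a connected subgraph of a Johnson graph can be arranged as a tour.*

## 3. Main Result

**Theorem 3.1.** *Let $\rho(n)$ be any one of $\operatorname{rank}_B(M_n)$, $\operatorname{cc}(\overline{C_n})$ and $\operatorname{cc}(\overline{P_n})$. There is a constant $c$ such that, for all sufficiently large $k$ and all $n\ge6$,*
$$\rho(n)\le k\quad\text{if}\quad n\le\big(\tfrac12-ck^{-1/50}\big)b_k,\qquad\qquad \rho(n)>k\quad\text{if}\quad n>\big(\tfrac12+\tfrac2k\big)b_k .$$

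**Corollary 3.2.** *For all sufficiently large $n$ we have $\lambda(n)\le\operatorname{rank}_B(M_n)\le\lambda(n)+1$. For all $n$ outside a set of natural density zero,*
$$\operatorname{rank}_B(M_n)=\operatorname{cc}(\overline{C_n})=\operatorname{cc}(\overline{P_n})=\lambda(n)=\min\{k:b_k\ge2n\}.$$

*Proof.* Note that $b_{k+1}/b_k\to2$. If $\lambda(n)=k$, then $n\le(\frac14+o(1))b_{k+1}$, so $\operatorname{rank}_B(M_n)\le k+1$ for large $n$. Together with (1), this proves the first claim.

For large $k$, all five quantities equal $k$ when
$$\big(\tfrac12+\tfrac2{k-1}\big)b_{k-1}<n\le\big(\tfrac12-ck^{-1/50}\big)b_k.$$
The gap between this range and the next lies around $b_k/2$ and has length $o(b_k)$. Since $b_k$ grows geometrically, the union of the gaps has density zero. ∎

### 3.1. Reduction to a Construction

The upper bounds come from the following statement, which is proved in Section 4.

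**Proposition 3.3.** *There is a constant $c_0>0$ such that, for all sufficiently large $k$ and all integers $n$ with $2^{k/2}\le n\le f(k):=(\frac12-c_0k^{-1/50})b_k$:*

1. $\operatorname{rank}_B(M_n)\le k$;
2. $\operatorname{cc}(\overline{C_{2n}})\le k+1$;
3. $\operatorname{cc}(\overline{C_{2n+1}})\le k+1$.

*Proof of Theorem 3.1.* We first remove the restriction $n\ge2^{k/2}$. Fix $k_0$ such that, for all $k\ge k_0$, the proposition applies and $f(k)\ge2^{(k+1)/2}$. Let $k$ be large and $3\le n\le f(k)$. If $n\le f(k_0)$, the three quantities are bounded by a constant, so (1)–(3) of the proposition hold. Otherwise take the least $k'>k_0$ with $n\le f(k')$. Then $k'\le k$ and $n>f(k'-1)\ge2^{k'/2}$, so we may apply the proposition with $k'$.

Now put $c=2c_0$ and suppose that $6\le n\le(\frac12-ck^{-1/50})b_k$. Then $\operatorname{rank}_B(M_n)\le k$. Since $b_k\le2b_{k-1}$, we also have $\lceil n/2\rceil\le f(k-1)$ for large $k$. Hence $C_n$ and $C_{n+1}$ have representations on $k$ elements. So does $P_n$, which is an induced subgraph of $C_{n+1}$.

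The lower bound for $M_n$ follows from Lemmas 2.1 and 2.2. For the other two, let $(A_i)$ represent $P_n$ or $C_n$ on $k$ elements. Every vertex has a non-neighbour, so every $A_i$ is nonempty. Call a vertex *inner* if it has two neighbours.

If $A_h\subseteq A_j$ with $j$ inner, then $h$ is adjacent to both neighbours of $j$, so $h=j$. It follows that $A_i^c\subseteq A_j$ is impossible for inner $i$ and $j$, because $A_j$ would then contain the sets of both neighbours of $i$. Also, $A_i\subseteq A_j^c$ only if $i$ and $j$ are adjacent. Thus the sets $A_i$ and $A_i^c$, with $i$ inner, are distinct and satisfy the hypothesis of Lemma 2.2. We obtain $2(n-2)\le\frac{k+1}{k-1}b_k$, and so $n\le(\frac12+\frac2k)b_k$ for large $k$. ∎

## 4. Proof of Proposition 3.3

Sections 4.1–4.4 work on a ground set $X$ of size $O(\log k)$. They cover almost all subsets of $X$ by a short ordered sequence of fences, each with many alternative ends. Section 4.5 pairs each fence with its own level of the Boolean lattice on the remaining elements, and joins all the resulting copies into one crown. Section 4.6 turns this crown into representations of cycles.

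### 4.1. A Partition into Fences

**Lemma 4.1.** *For every $s\ge0$, the subsets of a $2s$-element set can be partitioned into an ordered sequence of at most $3^s$ fences.*

*Proof.* For $s=0$ take the fence $(\varnothing)$. For the inductive step add two elements $a,b$. Write $Fa$, $Fb$ and $Fab$ for $F$ with the indicated elements added. We replace each fence $(F_1,\dots,F_p)$ by at most three fences.

If $p=1$ or $F_p$ is low, we use
$$(F_1,\dots,F_p),\quad (F_1a,\dots,F_pa,\ F_pab,\ F_pb,\dots,F_1b),\quad (F_1ab,\dots,F_{p-1}ab),$$
omitting the last when $p=1$. The sets $F_ia$ and $F_jb$ are always incomparable, and $F_i\subseteq F_p$ only for $i=p$. Hence the middle sequence is a fence, and the three fences are ordered.

If $F_p$ is high, we use
$$(F_1,\dots,F_{p-1}),\quad (F_1a,\dots,F_pa,\ F_p,\ F_pb,\dots,F_1b),\quad (F_1ab,\dots,F_pab).$$
The same conclusions hold, because now $F_p\subseteq F_i$ only for $i=p$.

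In both cases each of the four extensions of each $F_i$ occurs once. Fences that come from different old fences inherit their order, as one sees by deleting $a$ and $b$. ∎

### 4.2. Combs

A *comb of width $C$* consists of a fence, called the *spine*, and $2C$ further sets, called the $C$ *left teeth* and the $C$ *right teeth*, such that:

- each tooth is properly contained in one member of the spine, its *root*, and is incomparable with every other member of the comb;
- along the spine, all roots of left teeth strictly precede all roots of right teeth.

The *core* is the segment of the spine from the last left root to the first right root. Take a left tooth, a right tooth, and the segment of the spine between their roots. Together they form a fence that has low ends and contains the core. We call it the *strand* between the two teeth.

**Lemma 4.2.** *Suppose that an ordered sequence of $m$ fences covers all but a fraction $\delta$ of the subsets of $X$. Let $q,C\ge1$, and let $Q$ be a set of $q$ new elements. Then there is an ordered sequence of at most $2^qm$ combs of width $C$ on $X\cup Q$ whose cores miss a fraction at most*
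$$\delta+2^{-q}+2^{q+2}Cm\,2^{-|X|}$$
*of the subsets of $X\cup Q$.*

*Proof.* Put $h=2^q-1$, and list the nonempty subsets of $Q$ as $u_1,\dots,u_h$ in order of nondecreasing size. Discard every fence with fewer than $2hC$ high members.

Consider a remaining fence, with high members $H_1,\dots,H_g$ in this order. For $1\le j\le h$ let
$$I_j=\{(h-j)C+1,\dots,(h-j+1)C\}.$$
The spine of the $j$th comb consists of the sets $(F,u_j)$, where $F$ runs along the fence from $H_{(h-j)C+1}$ to $H_{g-(h-j)C}$. Its left teeth are $(H_i,\varnothing)$ and its right teeth are $(H_{g+1-i},\varnothing)$, for $i\in I_j$.

The teeth are pairwise incomparable. They contain no spine member, since $u_j\ne\varnothing$. A tooth $(H,\varnothing)$ lies in a spine member $(F,u_j)$ only if $F=H$, since $H$ is high. As $g\ge2hC$, the left roots precede the right roots. So this is a comb.

Let $j'<j$. A spine member of comb $j$ lies in no member of comb $j'$, because $u_j\not\subseteq u_{j'}$. The $X$-part of a tooth of comb $j$ is a high member outside the segment used by comb $j'$, so that tooth lies in no member of comb $j'$ either. Combs from different fences inherit their order through their $X$-parts.

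Each core contains $(F,u_j)$ for all but at most $4hC$ members $F$ of its fence. A discarded fence has at most $4hC$ members. The cores therefore cover a fraction at least $(1-2^{-q})(1-\delta-4hCm\,2^{-|X|})$ of all subsets, which gives the stated bound. ∎

### 4.3. Threading a Comb along a Tour

**Lemma 4.3.** *Let $w_1,\dots,w_R$ be a tour of subsets of $Y$. Consider a comb of width at least $(|Y|+2)^{12}$ on a set $X$ disjoint from $Y$. There are fences $\mathcal G^{(1)},\dots,\mathcal G^{(R)}$ on $X\cup Y$ with the following properties.*

1. *Every member of $\mathcal G^{(r)}$ is either $(F,w_i)$ with $F$ in the comb, or $(\tau,w_i\cup w_{i+1})$ with $\tau$ a tooth.*
2. *$\mathcal G^{(r)}$ contains $(F,w_i)$ for all $F$ in the core and all $i\le r$.*
3. *Each end of $\mathcal G^{(r)}$ is low and has the form $(\tau,w_i)$ with $\tau$ a tooth. No other member has its $X$-part contained in this $\tau$.*
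4. *$\mathcal G^{(1)}$ has at most $2^{|X|}$ low members, and $\mathcal G^{(r+1)}$ has at most $2^{|X|}$ more low members than $\mathcal G^{(r)}$.*

*Proof.* Reserve two teeth on each side. From the others choose $\tau_1,\dots,\tau_{R-1}$, on the left for even indices and on the right for odd ones, so that
$$\tau_i\ne\tau_j\quad\text{whenever } i\ne j\text{ and }|w_i\mathbin\triangle w_j|\le12. \tag{3}$$
A greedy choice works. Each index conflicts with fewer than $(|Y|+1)^{12}$ others, and at least that many teeth are available on each side.

Fix $r$. Let $\sigma_0$ be a reserved left tooth, and put $\sigma_i=\tau_i$ for $0<i<r$. Let $\sigma_r$ be a reserved tooth other than $\sigma_0$, on the side given by the parity of $r$. For $1\le i\le r$, let *strand $i$* be the strand from $\sigma_{i-1}$ to $\sigma_i$, with $Y$-part $w_i$ attached to every member. Form $\mathcal G^{(r)}$ by concatenating these strands and inserting the *turn* $(\tau_i,w_i\cup w_{i+1})$ between strands $i$ and $i+1$.

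We check that this is a fence. Members of different strands are incomparable, because the $w_i$ are distinct and have equal size. A turn has too large a $Y$-part to lie in a member of a strand.

Suppose that turn $i$ contains a member $(F,w_j)$ of strand $j$. A tooth contains no other member of the comb, so $F=\tau_i$. Thus $\tau_i=\sigma_e$ for some $e\in\{j-1,j\}$, and $0<e<r$ because $\tau_i$ is not reserved. From $w_j\subseteq w_i\cup w_{i+1}$ we get $|w_i\mathbin\triangle w_j|\le6$, and hence $|w_i\mathbin\triangle w_e|\le12$. By (3), $e=i$. So the only strand members inside a turn are its two neighbours. In particular, no turn contains another turn.

Properties 1 and 2 are immediate. Property 3 holds because $\sigma_0$ and $\sigma_r$ are each used once. For property 4, every strand has between $3$ and $2^{|X|}$ members. Passing from $r$ to $r+1$ alters one strand and adds a turn and a strand, so it adds fewer than $2^{|X|+1}$ members. A fence with $N$ members and low ends has $(N+1)/2$ low members. ∎

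### 4.4. Few Combs with Many Teeth

Section 4.5 needs combs whose width is a large power of their number. The fences of Lemma 4.1 are too short for this, so we lengthen them by one round of threading.

**Lemma 4.4.** *For all sufficiently large $k$ there are a set $X$ of size $O(\log k)$ and an ordered sequence of at most $k^{1/5}$ combs of width $(k+2)^{12}$ on $X$ whose cores miss a fraction $O(k^{-1/50})$ of the subsets of $X$.*

*Proof.* Put $q=\lfloor\frac1{50}\log_2k\rfloor$, $s=5q$ and $v=\lceil13\log_2k\rceil$.

Apply Lemma 4.2 to the partition of Lemma 4.1, with width $(v+2)^{13}$. This gives at most $2^q3^s$ combs on $2s+q$ elements. Their cores miss a fraction at most
$$2^{-q}+2^{q+2}(v+2)^{13}\big(\tfrac34\big)^{5q}=2^{-q}\Big(1+4(v+2)^{13}\big(\tfrac{243}{256}\big)^q\Big)=O(2^{-q}).$$

Add a set $V$ of $v$ new elements. In each comb, allot $(v+2)^{12}$ left teeth and as many right teeth to each level $\ell=0,\dots,v$, with no tooth allotted twice. For each comb and each $\ell$, apply Lemma 4.3 to the spine with the allotted teeth and to a tour of all $\ell$-subsets of $V$. Keep the fence that uses the whole tour.

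List these fences by comb, and within each comb by increasing $\ell$. This sequence is ordered. For different combs, delete $V$. For one comb and levels $\ell<\ell'$, sizes show that a member of the level-$\ell'$ fence could only lie in a turn of the level-$\ell$ fence. It would then use the tooth of that turn, which the allotment excludes.

We now have at most $2^q3^s(v+1)$ fences on $2s+q+v$ elements. By property 2 they miss a fraction $O(2^{-q})$ of all subsets. Apply Lemma 4.2 again, with the same $q$ and with width $(k+2)^{12}$. The missed fraction grows by at most
$$2^{-q}+2^{q+2}\big(\tfrac34\big)^s(v+1)(k+2)^{12}\,2^{-v}=O(k^{-1/50}).$$
The ground set has $2s+2q+v=O(\log k)$ elements. For large $k$, the number of combs is at most $972^q(v+1)\le2^{10q}\le k^{1/5}$. ∎

### 4.5. Closing the Crown

We now prove Proposition 3.3 (1). Take $X$ and the combs $\mathcal C_1,\dots,\mathcal C_m$ from Lemma 4.4, and put $t=|X|$. Let $Y$ be a set of $y=k-t$ new elements, and fix $Z\subseteq Y$ of size $z=\lceil\log_2k\rceil$. Define
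$$\Delta=2m+z+1,\qquad \ell_i=\lfloor y/2\rfloor-i\Delta\quad(1\le i\le m).$$
Note that $m\Delta=O(k^{2/5})$.

**The long fences.** Let $W_i$ be the family of $\ell_i$-subsets of $Y$ that omit at least four elements of $Z$. It is connected in the Johnson graph. Indeed, exchanging the elements of $Z$ one at a time leads within $W_i$ to an $\ell_i$-subset of $Y\setminus Z$, and these subsets form a connected subgraph.

Arrange $W_i$ as a tour and apply Lemma 4.3 to $\mathcal C_i$. Let $\mathcal G_i$ be the fence that uses the first $r_i$ sets of the tour, where $1\le r_i\le|W_i|$ is chosen below. Every member of $\mathcal G_i$ has a $Y$-part of size between $\ell_i$ and $\ell_i+3$, and omits an element of $Z$.

**Claim 4.5.** *For a suitable constant $c_0$ and every $n$ as in Proposition 3.3, the $r_i$ can be chosen so that the total number $L$ of low members of $\mathcal G_1,\dots,\mathcal G_m$ satisfies*
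$$2\ \le\ n-L-m-2\ \le\ 2^t+1.$$

*Proof.* A random $\ell_i$-subset of $Y$ omits at most three elements of $Z$ with probability at most $\binom z3 2^{3-z}=O(k^{-1/5})$. Also
$$\binom y{\ell_i}\ge\big(1-O((m\Delta)^2/y)\big)\,b_y=\big(1-O(k^{-1/5})\big)\,b_y.$$
Suppose that $r_i=|W_i|$ for all $i$. Property 2 and the inequality $2^tb_y\ge b_k$ then give
$$L\ \ge\ \tfrac12\big(1-O(k^{-1/50})\big)\,2^t\,b_y\ \ge\ f(k)\ \ge\ n$$
for a suitable $c_0$. If instead all $r_i=1$, then $L\le m2^t=k^{O(1)}$, which is less than $n-m-4$.

Raise the $r_i$ one unit at a time, and stop just before $L$ first exceeds $n-m-4$. By property 4, each step raises $L$ by at most $2^t$. ∎

Fix this choice and put $p=n-L-m-2$.

**The connectors.** By Lemma 4.1, a set $\Lambda$ of $2(3t+6)$ labels carries a fence with at least $(4/3)^{3t+6}\ge2^{t+2}\ge2p$ members. Take a segment
$$R_1\subset U_1\supset R_2\subset\dots\supset R_p$$
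of it. Since $p\ge2$, all the $R_j$ are nonempty. Introduce further labels $0,1,\dots,m+1$ outside $\Lambda$.

To each label $j$ assign a block $B_j\subseteq Y\setminus Z$ of size $2m$, so that the blocks are disjoint and no block is contained in any of the $2m$ ends of $\mathcal G_1,\dots,\mathcal G_m$. This can be done greedily, by putting into each block one element outside each end. Every end omits at least $y/2$ elements of $Y$, while $Z$ and the blocks have $O(k^{2/5})$ elements in total.

For a set $J$ of labels define the *connector*
$$\langle J\rangle=Z\cup\bigcup_{j\in J}B_j.$$
We write $\langle j\rangle$ for $\langle\{j\}\rangle$. Clearly $\langle J\rangle\subseteq\langle J'\rangle$ exactly when $J\subseteq J'$.

**The cyclic sequence.** Let $E_i$ and $E_i'$ be the first and last members of $\mathcal G_i$. For $i=1,\dots,m$, pass from $\langle i-1\rangle$ to $\langle i\rangle$ along
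$$\langle i-1\rangle,\quad \langle i-1\rangle\cup E_i,\quad \underbrace{E_i,\dots,E_i'}_{\mathcal G_i},\quad E_i'\cup\langle i\rangle,\quad\langle i\rangle.$$
We call the two unions *links*. Then return from $\langle m\rangle$ to $\langle0\rangle$ through the connectors of the label sets
$$\{m\},\ \ \{m\}\cup R_1,\ \ R_1,\ U_1,\ \dots,\ R_p,\ \ R_p\cup\{m+1\},\ \ \{m+1\},\ \ \{m+1,0\},\ \ \{0\}. \tag{4}$$
Low and high members alternate in the resulting cyclic sequence, and there are $L+(m+2)+p=n$ of each kind.

**Claim 4.6.** *Each high member contains no low member other than its two neighbours.*

*Proof.* First let $T$ be a high member of $\mathcal G_i$ or a link at an end of $\mathcal G_i$. Its $X$-part belongs to $\mathcal C_i$. As the combs are ordered, $T$ contains no member of $\mathcal G_j$ with $j>i$. Its $Y$-part has size at most $\ell_i+2m+z<\ell_i+\Delta$, so $T$ contains no member of $\mathcal G_j$ with $j<i$. There are now two cases.

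- Suppose that $T$ belongs to $\mathcal G_i$. Within the fence $\mathcal G_i$ it contains only its neighbours. It contains no connector, because it omits an element of $Z$.
- Suppose that $T=E\cup\langle j\rangle$ is a link. By property 3, the only member of $\mathcal G_i$ inside $T$ is $E$. Every block other than $B_j$ has an element outside $T$, so the only low connector inside $T$ is $\langle j\rangle$.

Finally, let $T$ be a high connector. It has $O(k^{2/5})$ elements, too few to contain a member of any $\mathcal G_i$. Inclusions among connectors are those of their label sets. Each high label set in (4) contains only its two neighbours among the low label sets $\{0\},\dots,\{m+1\},R_1,\dots,R_p$. ∎

By Claim 4.6, condition (2) holds on the $k$-element set $X\cup Y$. Lemma 2.1 now gives Proposition 3.3 (1).

### 4.6. Even and Odd Cycles

Add a new element $*$. Assign $S\cup\{*\}$ to each low member $S$ of the crown, and $(X\cup Y)\setminus T$ to each high member $T$. Two sets of the first kind share $*$. Two sets of the second kind intersect, since every high member has fewer than $y/2$ elements in $Y$. Sets of different kinds are disjoint exactly when $S\subseteq T$. This is a representation of $C_{2n}$ on $k+1$ elements, which proves Proposition 3.3 (2).

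For the odd cycle, pick $\beta_j\in B_j$ for every label $j\ne0$, and let $D$ be the set of these elements. Replace the high member $\langle\{m+1,0\}\rangle$ by the two sets
$$H'=X\cup\langle m+1\rangle\cup D\qquad\text{and}\qquad H=Y\setminus D,$$
in this order, and assign to them their complements in $X\cup Y$. These complements are disjoint, since $H\cup H'=X\cup Y$.

Every member of a comb is incomparable with some tooth, so it is neither empty nor all of $X$. Hence $H$ contains no member of any $\mathcal G_i$, and $H\cup T$ omits an element of $X$ for every high member $T$ of the crown. The only block inside $H$ is $B_0$. So the only low member inside $H$ is $\langle0\rangle$.

The $Y$-part of $H'$ has size $O(k^{2/5})$. Hence $H'$ contains no member of any $\mathcal G_i$, and $H'\cup T$ omits an element of $Y$ for every high member $T$ of the crown. Blocks have at least two elements, so the only block inside $H'$ is $B_{m+1}$. So the only low member inside $H'$ is $\langle m+1\rangle$.

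We have obtained a representation of $C_{2n+1}$ on $k+1$ elements. This proves Proposition 3.3 (3). ∎

## 5. Conclusions

The lower bound of Vandaele, Gillis and Glineur equals the Boolean rank of an $n$-gon for almost all $n$, and is short by at most one for all large $n$. By comparison, every $n$-gon has extension complexity at least $(1.44-o(1))\log_2n$ [11].

We have not determined which of the two possible values occurs when $n$ lies within $O(k^{-1/50}b_k)$ of $b_k/2$. That would require the exact lengths of the crowns in each Boolean lattice. We made no attempt to optimize the exponent $1/50$.

Goucha, Gouveia and Silva [11] conjecture that the Boolean rank of $M_n$ is always attained by a crown in the two middle levels of the Boolean lattice. Our crowns use many levels, so this conjecture remains open. By Theorem 3.1, it would imply that the inclusion graph of the two middle levels has induced cycles through a fraction $\frac12-o(1)$ of its vertices.
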